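\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Meas}{\mathrm{Meas}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ns}[1]{{}^{*}#1}
\newcommand{\EXP}{\textup{\textsf{EXPTIME}}}

\begin{document}

\title[Probabilistic Logics based on Arbitrary Riesz Spaces]{Probabilistic Logics based on Arbitrary Riesz Spaces: Duality and Complexity}
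\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furber, Mardare and Mio proved that Markov processes on compact Hausdorff spaces are dual to those modal Riesz spaces which are Archimedean, have a strong unit and are uniformly complete. We remove all three hypotheses: the whole variety of modal Riesz spaces is dual to a category of \emph{polyhedral Markov processes}, in which the compact processes form a full subcategory. Transitions are represented by hyperfinite sums, and the finitary axioms of Riesz modal logic become complete for arbitrary theories. Over compact processes, no effective proof system is complete even for one particular finite theory. The same geometry gives a finite model property and the exact complexity of the logic: validity is \EXP-complete, although there are no fixed-point operators and no global modality.
\end{abstract}

\maketitle

\section{Introduction}

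A modal logic can be studied through its transition systems or through its algebras, and a duality theorem says that the two carry the same information. For the classical modal logic K this holds without restriction: every modal Boolean algebra is the algebra of a coalgebra on a Stone space \cite{JT51,KKV04}. Completeness for arbitrary theories follows. The cost of deciding validity in K is also known exactly, the problem being \textsf{PSPACE}-complete \cite{Lad77}. This paper establishes the corresponding results for a real-valued logic of Markov processes.

\subsection{Riesz modal logic}

Formulas of \emph{Riesz modal logic} \cite{FMM20} denote real functions on the states of a Markov process. They are built from a constant by linear combinations, maxima, minima and the one-step expectation $\Diamond$. The algebras of the logic, called \emph{modal Riesz spaces}, form a variety.

The main theorem of Furber, Mardare and Mio \cite[Theorem 5.1]{FMM20} is a duality between Markov processes on compact Hausdorff spaces and a part of this variety. The algebra must be Archimedean, its distinguished element must be a strong unit, and it must be uniformly complete. Basic algebras of the logic fail these conditions. The algebra of formulas is not uniformly complete, free algebras on generators have no strong unit, and finitely presented algebras can contain infinitesimals. Accordingly, the completeness theorem of \cite{FMM20} uses an infinitary Archimedean rule.

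Lucas and Mio later proved, by cut elimination, that free modal Riesz spaces are Archimedean \cite{LM21}. The infinitary rule is therefore redundant when there are no assumptions. They also proved that validity is decidable, by a reduction to the first-order theory of the reals \cite{LM22}. Decidability of a related $[0,1]$-valued logic is due to Schr\"oder and Pattinson \cite{SP11}. For Riesz spaces without a modality, Carai, Lapenta and Spada \cite{CLS23} extended Baker--Beynon duality \cite{Bak68,Bey75} to the non-Archimedean case. We know of no earlier duality for all modal Riesz spaces, and of no earlier determination of the complexity of the logic.

\subsection{Contributions of this work}

We replace compact spaces by filters of polyhedral cones, and Radon measures by a filter built from finitely supported measures. The reason this works is elementary. The convex hull of a finite union of polyhedral cones is defined by \emph{finitely many} linear inequalities, and positive linear maps preserve linear inequalities in every Riesz space (Lemma~\ref{lem:key}). No limit is taken, so infinitesimals are not lost. The same observation reduces validity to a recursion on convex cones, which we use for the decision procedure.

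\subsection{Technical results}

The first main result is the duality (Theorem~\ref{thm:duality}):
\[
\text{all modal Riesz spaces}\quad\simeq\quad(\text{polyhedral Markov processes})\op .
\]
It restricts to the duality of \cite{FMM20}. Each dual object is realized by a set of states with hyperfinitely many successors per state (Theorem~\ref{thm:hyper}). Hence the finitary axioms are complete for consequence from an arbitrary theory, over Markov chains with hyperreal probabilities (Corollary~\ref{cor:strong}). Some enlargement of the class of models is necessary: there is a finite theory whose consequences over compact Markov processes are not recursively enumerable (Theorem~\ref{thm:nonre}).

Without assumptions, finite trees with rational probabilities suffice as models (Theorem~\ref{thm:fmp}). This strengthens the completeness theorem of \cite{FMM20} and the theorem of \cite{LM21}.

The second main result is that validity is \EXP-complete (Theorem~\ref{thm:exp}). The lower bound holds for formulas without variables, that is, for the logic exactly as defined in \cite{FMM20}. Unlike K, Riesz modal logic therefore has no polynomial-space decision procedure unless $\textsf{PSPACE}=\EXP$.

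\subsection{Organization of this work}

Section~\ref{sec:background} contains the background. Section~\ref{sec:spaces} introduces polyhedral spaces and their measures, and Section~\ref{sec:duality} proves the duality. Section~\ref{sec:fmp} treats finite models and Section~\ref{sec:complexity} complexity. Section~\ref{sec:compact} returns to compact processes.

\section{Technical background}\label{sec:background}

\subsection{Modal Riesz spaces and Markov processes}

A \emph{Riesz space} is a real vector space with a lattice order that is invariant under translations and positive scalars. We write $\sqcup,\sqcap$ for the lattice operations, $a^+=a\sqcup0$, $a^-=(-a)^+$ and $|a|=a^++a^-$. The space is \emph{Archimedean} if $n|a|\le b$ for all $n\in\N$ implies $a=0$. An element $u\ge0$ is a \emph{strong unit} if every $a$ satisfies $|a|\le nu$ for some $n$. An Archimedean space with strong unit $u$ is \emph{uniformly complete} if it is complete in the norm $\inf\{r\ge0\mid |a|\le ru\}$.

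\begin{definition}
A \emph{modal Riesz space} $(A,u,\Diamond)$ is a Riesz space $A$ with an element $u\ge0$ and a positive linear map $\Diamond:A\to A$ such that $\Diamond u\le u$. With the maps preserving all operations, these form the category $\cat{Riesz}^u_\Diamond$.
\end{definition}

\emph{Terms} are built from variables, $0$ and $u$ by $+$, real scalars, $\sqcup$, $\sqcap$ and $\Diamond$. \emph{Formulas} are terms without variables; in \cite{FMM20} the constant $u$ is written $1$ in formulas. Every equation or inequality between terms can be put in the form $\phi=0$. It is \emph{valid} if it holds in all modal Riesz spaces or, equivalently, is derivable from their axioms in equational logic.

A \emph{compact Markov process} $(Y,\beta)$ is a compact Hausdorff space $Y$ with a weak-$*$ continuous map $\beta$ from $Y$ to the Radon subprobability measures on $Y$. Morphisms are the continuous maps $g$ with $\beta'(g(y))=g_*\beta(y)$. The algebra of the process is $C(Y)$, with $u=1$ and $\Diamond f(y)=\int f\,d\beta(y)$. An equation holds in the process if it holds in this algebra.

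\begin{theorem}[{\cite[Theorem 5.1]{FMM20}}]\label{thm:fmm}
This construction is a dual equivalence between compact Markov processes and the modal Riesz spaces that are Archimedean, have $u$ as a strong unit and are uniformly complete.
\end{theorem}

A \emph{Markov chain} is a countable set with a substochastic matrix. Its algebra consists of the bounded functions. By Theorem~\ref{thm:fmm} this is also the algebra of a compact Markov process.

\subsection{Cones}

For a set $I$, let $\PL(I)$ be the Riesz space of functions $\R^I\to\R$ generated by the coordinates. Its elements are positively homogeneous and piecewise linear, and depend on finitely many coordinates. A map $\R^J\to\R^I$ is \emph{PL} if all its coordinates belong to $\PL(J)$.

A \emph{cone} in $\R^I$ is the zero set $Z(f)$ of some $f\in\PL(I)$. For finite $I$ the cones are exactly the finite nonempty unions of convex polyhedral cones. Hence the image of a cone under a PL map into $\R^n$ is a cone. The convex hull $\conv C$ of a cone $C\subseteq\R^n$ is the set of finite sums of points of $C$. By the Minkowski--Weyl theorem it is defined by finitely many linear inequalities, and by Carath\'eodory's theorem each of its points is a sum of $n$ points of $C$.

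We use the following standard fact \cite{LvA07}: \emph{a quasi-equation in the language of Riesz spaces that holds in $\R$ holds in every Riesz space}. So for a tuple $a\in A^I$ in a Riesz space and $f\in\PL(I)$, the element $f(a)\in A$ is well defined. We say that $a$ \emph{lies in} the cone $Z(f)$ if $f(a)=0$. By the same fact, this does not depend on the choice of $f$, and a tuple lying in a cone lies in every larger cone. The identities
\[
Z(f)\cap Z(f')=Z(|f|+|f'|),\qquad g^{-1}Z(f)=Z(f\circ g),\qquad \{f\ge0\}=Z(f^-)
\]
give three more rules. A tuple $a$ lies in $C\cap C'$ iff it lies in both. For a PL map $g$, it lies in $g^{-1}(C)$ iff $g(a)$ lies in $C$. It lies in $\{f\ge0\}$ iff $f(a)\ge0$.

\begin{lemma}\label{lem:key}
Let $\Lambda:A\to B$ be a positive linear map of Riesz spaces. If $a\in A^n$ lies in a cone $C\subseteq\R^n$, then $\Lambda a\in B^n$ lies in $\conv C$.
\end{lemma}
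\begin{proof}
Write $\conv C=\bigcap_{i\le k}\{\ell_i\ge0\}$ with each $\ell_i$ linear. Since $C\subseteq\{\ell_i\ge0\}$, we have $\ell_i(a)\ge0$. Hence $\ell_i(\Lambda a)=\Lambda(\ell_i(a))\ge0$ for each $i$.
\end{proof}

\section{Polyhedral Spaces and Measures}\label{sec:spaces}

\subsection{Polyhedral spaces}

\begin{definition}
A \emph{polyhedral space} is a pair $X=(I,\F)$, where $I$ is a set and $\F$ is a filter of cones in $\R^I$. That is, $\F$ is nonempty, closed under finite intersections, and upward closed among cones. A \emph{morphism} from $Y=(J,\G)$ to $X$ is a PL map $g:\R^J\to\R^I$ with $g^{-1}(C)\in\G$ for all $C\in\F$. Two such maps are identified if $\{g_i=g'_i\}\in\G$ for every $i\in I$. The resulting category is $\cat{Poly}$.
\end{definition}

The functions $f$ with $Z(f)\in\F$ form an ideal of $\PL(I)$. We denote the quotient by $P(X)$, and use the same letter for a function and its class. The tuple of coordinate functions in $P(X)$ lies in a cone $C$ iff $C\in\F$. A morphism $Y\to X$ is the same as a tuple in $P(Y)^I$ that lies in every cone of $\F$. Putting $P(g)(f)=f\circ g$ makes $P$ a contravariant functor.

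\begin{proposition}\label{prop:bb}
$P$ is a dual equivalence between $\cat{Poly}$ and the category of all Riesz spaces.
\end{proposition}
\begin{proof}
A homomorphism $P(X)\to B$ is determined by the tuple $b\in B^I$ of images of the coordinates. A tuple $b$ arises in this way iff $f(b)=0$ whenever $Z(f)\in\F$, that is, iff $b$ lies in every cone of $\F$. Taking $B=P(Y)$ shows that $P$ is full and faithful.

Given a Riesz space $A$, let $I=A$, let $\iota\in A^I$ be the identity tuple, and let $\F$ be the filter of cones in which $\iota$ lies. The homomorphism $f\mapsto f(\iota)$ maps $\PL(I)$ onto $A$ and has kernel $\{f\mid Z(f)\in\F\}$. So $P(I,\F)\cong A$.
\end{proof}

Proposition~\ref{prop:bb} is a form of the extended Baker--Beynon duality of \cite{CLS23}, and we claim no novelty for it. Using filters instead of subsets of a fixed ultrapower avoids a bound on the number of generators.

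\subsection{The space of measures}

For a cone $C\subseteq\R^I$, let $\Meas(C)\subseteq\R^{\PL(I)}$ be the set of finitely supported positive measures on $C$. Such a measure is recorded by its integrals
\[
m=(m_f)_{f\in\PL(I)},\qquad m_f=\sum_{j=1}^N r_jf(y_j)\qquad(r_j\ge0,\ y_j\in C).
\]
By homogeneity the weights $r_j$ can be absorbed in the points $y_j$. So the projection of $\Meas(C)$ to finitely many coordinates $\vec f=(f_1,\dots,f_n)$ is $\conv\vec f(C)$.

\begin{definition}
The \emph{space of measures} on $X=(I,\F)$ is the polyhedral space $M(X)$ with index set $\PL(I)$ whose filter consists of the cones containing $\Meas(C)$ for some $C\in\F$.
\end{definition}

The next theorem takes the place of the Riesz--Markov--Kakutani theorem.

\begin{theorem}\label{thm:rmk}
Let $B$ be a Riesz space. A tuple $(b_f)_{f\in\PL(I)}$ in $B$ lies in every cone of $M(X)$ iff $f\mapsto b_f$ induces a positive linear map $P(X)\to B$. In particular, morphisms $k:Y\to M(X)$ correspond bijectively to positive linear maps $\Lambda_k:P(X)\to P(Y)$.
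\end{theorem}
\begin{proof}
Suppose that $b$ lies in every cone of $M(X)$. The cones $\{m_{f+g}=m_f+m_g\}$ and $\{m_{rf}=rm_f\}$ contain all measures, so $f\mapsto b_f$ is linear. If $f$ is positive in $P(X)$, then $f\ge0$ on some $C\in\F$. The cone $\{m_f\ge0\}$ then contains $\Meas(C)$, so $b_f\ge0$. Applying this to $\pm f$ shows that $b_f=0$ when $f$ is zero in $P(X)$.

Conversely, let $\Lambda:P(X)\to B$ be positive and linear, and let $D$ be a cone containing $\Meas(C)$, where $C\in\F$. The cone $D$ depends on finitely many coordinates $\vec f$. It is therefore the preimage of a cone $D_0\subseteq\R^n$ that contains $\conv\vec f(C)$. As $C\subseteq\vec f^{\,-1}(\vec f(C))$, the tuple $\vec f\in P(X)^n$ lies in $\vec f(C)$. By Lemma~\ref{lem:key}, $\Lambda\vec f$ lies in $\conv\vec f(C)$, and hence in $D_0$. So $(\Lambda f)_f$ lies in $D$.
\end{proof}

For $g:Y\to X$ define the push-forward $M(g):M(Y)\to M(X)$ by $m\mapsto(m_{f\circ g})_f$. It is a morphism, since it sends $\Meas(g^{-1}C)$ into $\Meas(C)$. Comparing coordinates gives
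\begin{equation}\label{eq:nat}
\Lambda_{M(g)\circ k}=\Lambda_k\circ P(g),\qquad \Lambda_{k\circ g}=P(g)\circ\Lambda_k
\end{equation}
whenever the composites are defined. The first identity, with $k$ the identity of $M(Y)$, shows that $M(g)$ depends only on the class of $g$. Thus $M$ is an endofunctor of $\cat{Poly}$.

\section{Duality between Polyhedral Markov Processes and Modal Riesz Spaces}\label{sec:duality}

\begin{definition}
A \emph{polyhedral Markov process} $(X,u,\alpha)$ consists of a polyhedral space $X$, a positive function $u\in P(X)$ and a morphism $\alpha:X\to M(X)$ whose $u$-coordinate satisfies $\alpha_u\le u$. A \emph{morphism} $(X,u,\alpha)\to(Y,v,\beta)$ is a morphism $g:X\to Y$ with $v\circ g=u$ and $\beta\circ g=M(g)\circ\alpha$. The resulting category is $\cat{PMarkov}$.
\end{definition}

One should regard $u(x)$ as the mass of the point $x$. The condition $\alpha_u\le u$ says that a transition does not create mass. We put $P^\Diamond(X,u,\alpha)=(P(X),u,\Lambda_\alpha)$ and $P^\Diamond(g)=P(g)$.

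\begin{theorem}[Duality]\label{thm:duality}
$P^\Diamond$ is an equivalence $\cat{PMarkov}\op\simeq\cat{Riesz}^u_\Diamond$. The compact Markov processes embed fully and faithfully in $\cat{PMarkov}$, and on them $P^\Diamond$ is naturally isomorphic to the duality of Theorem~\ref{thm:fmm}.
\end{theorem}
\begin{proof}
Fix $X$ and $u\ge0$. By Theorem~\ref{thm:rmk}, $\alpha\mapsto\Lambda_\alpha$ is a bijection between the morphisms $X\to M(X)$ and the positive linear operators on $P(X)$. Under it, $\alpha_u\le u$ becomes $\Lambda_\alpha u\le u$. Together with Proposition~\ref{prop:bb}, this shows that $P^\Diamond$ takes values in modal Riesz spaces and reaches each of them up to isomorphism.

By \eqref{eq:nat} and the same bijection, $\beta\circ g=M(g)\circ\alpha$ is equivalent to $P(g)\circ\Lambda_\beta=\Lambda_\alpha\circ P(g)$. Hence $g$ is a morphism of processes iff $P(g)$ is a homomorphism of modal Riesz spaces. Since $P$ is full and faithful, so is $P^\Diamond$.

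Let $(Y,\beta)$ be a compact Markov process. Let $\widehat Y$ have index set $C(Y)$, with the filter of cones that contain all the evaluation points $(f(y))_{f\in C(Y)}$, $y\in Y$. The operations of $C(Y)$ are pointwise, so this is the space constructed for $A=C(Y)$ in Proposition~\ref{prop:bb}, and $P(\widehat Y)\cong C(Y)$. Equip it with $u=1$ and with the morphism that corresponds to $f\mapsto\int f\,d\beta(\cdot)$. Its image under $P^\Diamond$ is the algebra of $(Y,\beta)$. By Theorem~\ref{thm:fmm} and the first part, morphisms between compact processes correspond bijectively and functorially to morphisms between the associated polyhedral processes.
\end{proof}

\begin{example}\label{ex:lex}
Take coordinates $(u,x)$ on $\R^2$ and the filter generated by the cones $\{0\le nx\le u\}$, $n\ge1$. Every germ is of the form $au+bx$, and $P(X)$ is the lexicographic plane. Let $\alpha$ send $(u,x)$ to the Dirac measure at $(u,2x)$. Then
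\[
0\le x\le u,\qquad 2x\le\Diamond x,\qquad x\ne0 .
\]
In a compact Markov process the first two conditions give $2^nx\le u$ for all $n$, which forces $x=0$.
\end{example}

\subsection{States and transitions}

A polyhedral Markov process can be realized on actual states. Representing measures by hyperfinite sums is a classical idea \cite{Hen72}. Here the representation has to be exact, including the infinitesimal parts.

Given $X=(I,\F)$, put $\kappa=|\PL(I)|+\aleph_0$. Fix a nonstandard universe over $\R$ and $I$ in which every family of at most $\kappa$ internal sets with the finite intersection property has a common point \cite[\S\S4.4, 5.1]{CK90}. Let
\[
\mon X=\bigcap_{C\in\F}\ns{C}.
\]
Each $f\in P(X)$ gives a function $\mon X\to\ns\R$, the restriction of $\ns f$, which we again write $f$.

\begin{theorem}[Representation]\label{thm:hyper}
Let $(A,u,\Diamond)=P^\Diamond(X,u,\alpha)$.
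\begin{enumerate}
\item $A$ embeds in the Riesz space of functions $\mon X\to\ns\R$.
\item For each $x\in\mon X$ there is an internal hyperfinite sequence $(y_j)_{j\le N}$ of points of $\mon X$ such that $\Diamond f(x)=\sum_{j\le N}f(y_j)$ for all $f\in A$.
\item Suppose that $u$ is a strong unit, and let $W=\{x\in\mon X\mid u(x)=1\}$. Then $A$ embeds in the functions on $W$. For each $x\in W$ there is an internal hyperfinite sequence $(p_j,y_j)_{j\le N}$ with $y_j\in W$, $p_j\ge0$ and $\sum_jp_j\le1$, such that $\Diamond f(x)=\sum_jp_jf(y_j)$ for all $f\in A$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The map is a homomorphism by transfer. If $f\ne0$ in $A$, no $C\in\F$ is contained in $Z(f)$. The internal sets $\ns C\setminus\ns Z(f)$, for $C\in\F$, then have the finite intersection property, and $f$ is nonzero at a common point.

(2) The map $\Lambda f=\Diamond f(x)$ is positive and linear from $A$ to the Riesz space $\ns\R$. Let $C\in\F$ and let $\vec f$ be a finite tuple in $\PL(I)$. By Lemma~\ref{lem:key}, $\Lambda\vec f$ satisfies the inequalities defining $\conv\vec f(C)$. By transfer, there is an internal hyperfinite sequence $(y_j)$ in $\ns C$ with $\sum_j\ns{\vec f}(y_j)=\Lambda\vec f$. The set of all such sequences is internal. As $C$ and $\vec f$ vary these sets have the finite intersection property, because we can intersect the cones and concatenate the tuples. A common element is the required sequence.

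(3) If $u(y)=0$, every $f\in A$ vanishes at $y$, since $|f|\le nu$ for some $n$. If $u(y)>0$, then $y/u(y)\in W$. With (1) and homogeneity, this gives the embedding. In the sequence from (2), discard the points with $u(y_j)=0$ and replace each remaining one by $(u(y_j),\,y_j/u(y_j))$. The total weight is $\Diamond u(x)\le1$.
\end{proof}

We call a structure as in (3) a \emph{hyperreal Markov chain}. Formulas are interpreted in it by the usual clauses, with $u=1$ and with $\Diamond$ the displayed sum.

\begin{corollary}[Strong completeness]\label{cor:strong}
For every set $\Gamma$ of equations between formulas, there is a hyperreal Markov chain in which an equation between formulas holds iff it follows from $\Gamma$ and the axioms of modal Riesz spaces in equational logic.
\end{corollary}
\begin{proof}
In the algebra of formulas modulo $\Gamma$, the element $u$ is a strong unit. This follows by induction on formulas, using $|\Diamond a|\le\Diamond|a|$ and $\Diamond u\le u$ (see \cite[\S6.2]{FMM20}). Apply Theorems~\ref{thm:duality} and~\ref{thm:hyper}(3).
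\end{proof}

\section{Applications to Riesz Modal Logic: Finite Models}\label{sec:fmp}

Fix a term $\phi$ of modal depth $k$. Let $S$ consist of $u$ and the subterms of $\phi$, and let $d=|S|$. Let $L\subseteq\R^S\times\R^S$ be the cone of pairs $(v,w)$ such that
\begin{gather*}
v_0=0,\qquad v_{r\psi}=rv_\psi,\qquad v_{\psi+\chi}=v_\psi+v_\chi,\qquad v_{\Diamond\psi}=w_\psi,\\
v_{\psi\sqcup\chi}=\max(v_\psi,v_\chi),\qquad v_{\psi\sqcap\chi}=\min(v_\psi,v_\chi),\qquad 0\le v_u,\qquad w_u\le v_u .
\end{gather*}
Each equation is imposed when the index on its left belongs to $S$. Here $v$ stands for the values of the subterms and $w$ for their integrals after one step. Define cones in $\R^S$ by
\begin{equation}\label{eq:rec}
C_0=\R^S,\qquad K_j=\{v\mid (v,w)\in L\text{ for some }w\in C_j\},\qquad C_{j+1}=\conv K_j .
\end{equation}

\begin{theorem}\label{thm:fmp}
The following are equivalent.
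\begin{enumerate}
\item $\phi=0$ is valid.
\item $\phi=0$ holds in every Markov chain with rational transition probabilities whose graph is a tree with at most $(d+1)^k$ states.
\item $v_\phi=0$ for all $v\in K_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2).

Assume (3). Interpret the variables in a modal Riesz space $A$, and let $a\in A^S$ be the tuple of values of the terms in $S$. The pair $(a,\Diamond a)$ lies in $L$, and $\Diamond a$ lies in $C_0$. If $\Diamond a$ lies in $C_j$, then $(a,\Diamond a)$ lies in $L\cap(\R^S\times C_j)\subseteq K_j\times\R^S$. So $a$ lies in $K_j$, and $\Diamond a$ lies in $C_{j+1}$ by Lemma~\ref{lem:key}. By induction $a$ lies in $K_k$. Hence $a_\phi=0$, which proves (1).

Finally, suppose that $v\in K_k$ has $v_\phi\ne0$. For $j\ge1$, every point $v'\in K_j$ has a partner $w$ with $(v',w)\in L$ that is a sum of $d$ points of $K_{j-1}$. Unfolding this gives a $d$-ary tree $T$ of height $k$ with labels $v^s\in\R^S$ and root label $v$. Interpret $\Diamond$ on $\R^T$ as the sum over children. Interpret $u$ by $s\mapsto v^s_u$ and each variable $\xi$ by $s\mapsto v^s_\xi$. This is a modal Riesz space. By induction on $\psi\in S$, the value of $\psi$ at $s$ is $v^s_\psi$ whenever the depth of $s$ plus the modal depth of $\psi$ is at most $k$. So $\phi$ is nonzero at the root.

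This value depends continuously on the interpretation of $u$. Add to $u(s)$ a small positive constant times the size of the subtree at $s$. Then $u>0$ and $\Diamond u<u$ at every node, and a further small change makes $u$ rational. The map $f\mapsto f/u$ is an isomorphism onto the algebra of the Markov chain that moves from $s$ to its child $t$ with probability $u(t)/u(s)$. So (2) fails.
\end{proof}

Thus every free modal Riesz space embeds in a product of algebras of finite Markov chains. In particular it is Archimedean, which is the theorem of \cite{LM21}. Also, an equation is valid iff it holds in all compact Markov processes.

\section{Complexity of Riesz Modal Logic}\label{sec:complexity}

In this section scalars are rational and written in binary.

\begin{theorem}\label{thm:exp}
Validity of equations between terms is \EXP-complete under polynomial-time many-one reductions. It is decidable in time $2^{O(n^2\log n)}$ on inputs of length $n$, and it is \EXP-hard already for equations between formulas.
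\end{theorem}

\subsection{The upper bound}

We query the cones \eqref{eq:rec} through oracles, without listing their faces. Three published results are needed. In the first two, the ambient space is $\R^q$ and $\beta\ge q$.
\begin{itemize}
\item[(A)] If a polytope is defined by inequalities of encoding length at most $\beta$ each, its vertices have encoding length $O(q^2\beta)$. A convex cone generated by vectors of encoding length at most $\beta$ is defined by inequalities of encoding length $O(q^2\beta)$ each \cite[Lemma 6.2.4]{GLS88}.
\item[(B)] Consider a polyhedron defined by inequalities of encoding length at most $\beta$ each. \emph{Separation} asks to confirm that a given point belongs to it, or to find a separating hyperplane. \emph{Violation} asks to confirm that a given inequality holds on it, or to find a point of it where the inequality fails. Each problem is solvable with an oracle for the other, in time polynomial in $\beta$ and the input length. In the same time, a separation oracle for a nonempty polytope yields a vertex maximizing a given linear function \cite[Theorem 6.4.9 and \S6.5]{GLS88}.
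\item[(C)] Given $c\in\Q^q$ and an integer $N\ge1$ in binary, one can compute in polynomial time $\bar c\in\mathbb Z^q$ with $\|\bar c\|_\infty\le2^{4q^3}N^{q(q+2)}$, such that $c\cdot b$ and $\bar c\cdot b$ have the same sign for all $b\in\mathbb Z^q$ with $\|b\|_1<N$ \cite{FT87}.
\end{itemize}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exp}]
Let $\phi$ have length $n$, so that $d,k=O(n)$. Choosing which argument attains each maximum and minimum writes $L$ as a union of at most $2^d$ convex cones $L_\sigma$. Each is given by $O(n)$ inequalities of encoding length $O(n)$. Put
\[
Q_{j,\sigma}=\{(v,w)\in L_\sigma\mid w\in C_j\}\cap[-1,1]^{2d}.
\]
Let $G_j$ be the set of first components $v$ of the vertices of these polytopes, over all $\sigma$. Then $G_j\subseteq K_j$, and $G_j$ generates the convex cone $C_{j+1}$. By (A), encoding lengths grow by a factor $O(n^4)$ from one level to the next. So a single computable bound $\beta=n^{O(n)}$, with $\beta\ge 2d$, covers the elements of $G_j$ and defining inequalities for $C_j$ and $Q_{j,\sigma}$, for all $j\le k$.

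We describe a procedure $V_j(c)$ which, given $c\in\Q^S$, returns some $g\in G_j$ with $c\cdot g>0$ or reports that there is none. It solves the violation problem for $C_{j+1}$. Indeed, an inequality $c\cdot v\le\gamma$ with $\gamma<0$ fails at $0$, and one with $\gamma\ge0$ fails iff it fails at a positive multiple of such a $g$.

The procedure first applies (C) with $N=2^{3\beta}$. Each $g\in G_j$ has a positive multiple that is an integer vector of $1$-norm less than $N$. So $c$ and $\bar c$ have the same signs on $G_j$, and $\bar c$ has length $\beta^{O(1)}$. Next, for each $\sigma$, it uses (B) to find a vertex of $Q_{j,\sigma}$ maximizing $\bar c\cdot v$. If some maximum is positive, it returns the first component of that vertex. To separate from $Q_{j,\sigma}$ it checks the explicit inequalities and then separates $w$ from $C_j$. This is trivial for $j=0$. For $j>0$ it is done by (B), with $V_{j-1}$ as the violation oracle.

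Charge the rounding step to the caller. A call of $V_j$ then takes $2^d\beta^{O(1)}$ steps and makes at most $2^d\beta^{O(1)}$ calls of $V_{j-1}$, on inputs of length $\beta^{O(1)}$. Because of the rounding, the exponents do not depend on $j$. The total time is
\[
(2^d\beta^{O(1)})^{k+1}=2^{O(n^2\log n)} .
\]
By Theorem~\ref{thm:fmp}, $\phi=0$ is valid iff $V_k$ finds nothing for either of the functionals $v\mapsto\pm v_\phi$.
\end{proof}

\subsection{Iterating a convex map}

The lower bound starts from the iteration of a fixed monotone convex map. Balaji, Kiefer, Novotn\'y, P\'erez and Shirmohammadi \cite{BKNPS19} proved that comparing two coordinates of such an iterate is \EXP-hard when the map is part of the input. We need a fixed map, so we include a proof. It combines their use of an offset to remove subtraction with the tape encoding of Siegelmann and Sontag \cite{SS95}.

We use deterministic one-tape Turing machines with tape alphabet $\{0,1\}$, blank symbol $0$ and suitably coded inputs. A halting configuration is its own successor.

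\begin{lemma}\label{lem:tm}
For each such machine there are a power of two $\lambda$, nonnegative rational $m\times m$ matrices $B,B'$ with row sums at most $\frac12$, and a polynomial-time map from inputs to rational vectors $a\in[0,1]^m$, with the following property. Put
\[
F(x)=Bx\sqcup B'x,\qquad\Delta_t=F^t(a)_1-F^t(a)_2 .
\]
Then $\Delta_t\ge0$ for all $t$, and $\Delta_t>0$ iff $\lambda$ divides $t$ and the machine is in its accepting state after $t/\lambda$ steps.
\end{lemma}
\begin{proof}
Encode each half of the tape, read away from the head, by $s=\sum_{i\ge1}2s_i3^{-i}$. The first digit is $s_1=(3s-1)^+-(3s-2)^+$. Deleting it gives $3s-2s_1$, and prefixing a digit $b$ gives $(s+2b)/3$. A configuration is the vector made of these two numbers, the indicators of the states, and a coordinate equal to $1$.

For $e\in\{0,1\}$ and $z\in[0,1]$ we have $ez=(e+z-1)^+$. We can therefore form the indicator of each pair of a state and a scanned symbol, multiply it by the successor configuration for that case, and add over the cases. So one step is computed by a fixed circuit whose gates are positive parts of rational linear combinations. All values are nonnegative and can be copied by gates. We may thus assume that there are $\lambda$ layers, each reading only the previous one, with $\lambda$ a power of two.

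Join the input and the first $\lambda-1$ layers into one vector of blocks, and let the last layer write into the input block. This gives a map $G(x)=(Ex)^+$ for a rational matrix $E$. Let $a^0$ hold the initial configuration in the input block and zero elsewhere. Then $G^t(a^0)$ vanishes outside block $t\bmod\lambda$, and $G^{\lambda t}(a^0)$ holds the configuration after $t$ steps.

Write $E=E_+-E_-$ with $E_\pm$ nonnegative. For a pair $(y,z)$ put $U=E_+y+E_-z$ and $V=E_-y+E_+z$, and define
\[
B(y,z)=(U,V),\qquad B'(y,z)=(V,V).
\]
Then $F(y,z)=(U\sqcup V,V)$, and $(U\sqcup V)-V=G(y-z)$. With $a=(a^0,0)$, the difference of the two halves of $F^t(a)$ is $G^t(a^0)$. Number the two copies of the accepting-state coordinate of the input block as $1$ and $2$. Finally divide $B$ and $B'$ by a large integer. This multiplies each $\Delta_t$ by a positive number.
\end{proof}

The map $F$ is monotone, preserves $[0,1]^m$, and is $\frac12$-Lipschitz for the maximum norm. The coordinates of its iterates are \emph{sublinear}, that is, convex and positively homogeneous. For each $t$, choose a matrix $M_t$ with rows taken from $B$ or $B'$ so that
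\begin{equation}\label{eq:select}
M_tF^t(a)=F^{t+1}(a),\qquad M_tz\le F(z)\ \text{ for all }z .
\end{equation}

From now on $\|\cdot\|$ is the sum of the absolute values of the coordinates, and $\mathbf e$ is the first unit row vector. For $p=(x,\mu)$ and $q=(y,\nu)$ in $\R^m\times\R^m$, define
\begin{gather*}
\up_N(x,y)=\max_i\,(F^N(x)_i-y_i)^+,\qquad
\lo_N(\mu,\nu)=\max_{z\in[0,1]^m}\big(\mu\cdot z-\nu\cdot F^N(z)\big),\\
c_N(p,q)=\up_N(x,y)+\lo_N(\mu,\nu).
\end{gather*}
The first summand measures how far $y$ is from bounding $F^N(x)$ above. The second measures how far $\mu$ is from bounding $\nu\cdot F^N$ below. Both are convex, so these bounds will survive the averaging performed by $\Diamond$.

\begin{lemma}\label{lem:cost}
The function $c_N$ is nonnegative, sublinear and $1$-Lipschitz for $\|\cdot\|$. It satisfies
\[
c_{2N}(p,r)\le c_N(p,q)+c_N(q,r).
\]
The function $c_1$ is given by a term without $u$ and $\Diamond$.
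\end{lemma}
\begin{proof}
Both summands are maxima of sublinear $1$-Lipschitz functions, one of which is $0$. For $\lo_N$ this uses $z,F^N(z)\in[0,1]^m$ and the choice $z=0$.

Write $\mathbf 1$ for the all-ones vector. If $F^N(x)\le y+\epsilon\mathbf1$ and $F^N(y)\le y'+\epsilon'\mathbf1$ with $\epsilon,\epsilon'\ge0$, then $F^{2N}(x)\le F^N(y)+\epsilon\mathbf1\le y'+(\epsilon+\epsilon')\mathbf1$. This is the inequality for $\up$. The one for $\lo$ follows from
\[
\mu\cdot z-\nu'\cdot F^{2N}(z)=\big(\mu\cdot z-\nu\cdot F^N(z)\big)+\big(\nu\cdot F^N(z)-\nu'\cdot F^N(F^N(z))\big).
\]
Finally, the cube is a finite union of rational polytopes on which $F$ is linear. The maximum in $\lo_1$ can be taken over their finitely many vertices.
\end{proof}

\subsection{The lower bound}

We use each level of modal depth to double the number of iterations, as in Savitch's method \cite{Sav70}. Take four $2m$-tuples of variables $p^L,q^L,p^R,q^R$, and abbreviate $p=p^L+p^R$ and $q=q^L+q^R$. Define
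\begin{align*}
\delta&=2\big(\|(p^L,q^L)\|\sqcap\|(p^R,q^R)\|\big),\qquad\pi_0=c_1(p,q),\\
\pi_{j+1}&=\Diamond(\pi_j+\delta)+\|p-\Diamond p^L\|+\|\Diamond q^L-\Diamond p^R\|+\|\Diamond q^R-q\| .
\end{align*}
The term $\pi_j$ occurs only once in $\pi_{j+1}$, so $\pi_n$ has length $O(n)$.

\begin{lemma}\label{lem:double}
Interpret $\Diamond$ by a nonnegative matrix on a finite set, and the variables by arbitrary functions. Then $\pi_j\ge c_{2^j}(p,q)$ at every state.
\end{lemma}
\begin{proof}
The case $j=0$ is trivial. Assume the claim for $j$, and put $c=c_{2^j}$, $v^L=(p^L,q^L)$ and $v^R=(p^R,q^R)$. At a state where $\|v^R\|\le\|v^L\|$, the Lipschitz property gives $c(v^L)\le c(v^L+v^R)+\|v^R\|$ and $c(v^R)\le\|v^R\|$. The other case is symmetric. So everywhere
\[
c(v^L)+c(v^R)\le c(p,q)+\delta\le\pi_j+\delta .
\]
By sublinearity, $c(\Diamond v^L)+c(\Diamond v^R)\le\Diamond(\pi_j+\delta)$. Lemma~\ref{lem:cost} now gives
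\begin{align*}
c_{2^{j+1}}(p,q)&\le c(p,\Diamond q^L)+c(\Diamond q^L,q)\\
&\le c(\Diamond v^L)+\|p-\Diamond p^L\|+c(\Diamond v^R)+\|\Diamond q^L-\Diamond p^R\|+\|\Diamond q^R-q\|\le\pi_{j+1}.\qedhere
\end{align*}
\end{proof}

To obtain formulas we must eliminate variables. Let the variables be $\xi_1,\dots,\xi_r$ and put $D=2r+1$. For $1\le i\le2r$, let $\tau_i=(u-|D\Diamond u-iu|)^+$. For a term $\psi$ not containing $u$, define a formula $\psi^\circ$ by
\[
\xi_i^\circ=\Diamond(\tau_{2i}-\tau_{2i-1}),\qquad(\Diamond\psi)^\circ=4\Diamond\psi^\circ,
\]
with the translation commuting with the Riesz operations. In any process, the value of $\psi^\circ$ is the value of $\psi$ for the positive operator $4\Diamond$ and the assignment $\xi_i\mapsto\xi_i^\circ$. Conversely:

\begin{lemma}\label{lem:closed}
Let $T$ be a countable directed graph of out-degree at most two. Interpret $\Diamond$ as the sum over successors, and the variables by bounded functions on $T$. There are $\epsilon>0$ and a Markov chain on $T\cup\{g_0,\dots,g_{2r}\}$ in which, for every term $\psi$ without $u$, the formula $\psi^\circ$ equals $\epsilon\psi$ on $T$ and $0$ at each $g_j$.
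\end{lemma}
\begin{proof}
The only transition from $g_j$ leads to $g_0$ and has probability $j/D$. A state $s\in T$ moves to each successor with probability $\frac14$, to $g_{2i}$ with probability $\epsilon\xi_i(s)^+$, and to $g_{2i-1}$ with probability $\epsilon\xi_i(s)^-$. It moves to $g_0$ with the remaining probability, which is nonnegative for small $\epsilon$.

Now $\Diamond u$ equals $1$ on $T$ and $j/D$ at $g_j$. So $\tau_i$ is the indicator function of $g_i$, and the claim holds for variables. The Riesz operations preserve the claim by positive homogeneity. So does $\Diamond$, since the factor $4$ cancels $\frac14$ and the states $g_j$ contribute $0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exp}]
Apply Lemma~\ref{lem:tm} to a machine deciding an \EXP-complete language. From an input we can compute, in polynomial time, the vector $a$ and a number $n$ in unary such that the input is accepted iff $\Delta_N>0$, where $N=2^n$. Write $p=(x,\mu)$ and $q=(y,\nu)$, take one more variable $h$, and define
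\[
\theta=\mu\cdot a-y_2-\pi_n-\big\|x-|h|a\big\|-\big\|\nu-|h|\mathbf e\big\| .
\]
The formula $\theta^\circ$ is computable in polynomial time. We show that $\theta^\circ\le0$ is valid iff $\Delta_N=0$. This suffices, since \EXP\ is closed under complement.

In any interpretation as in Lemma~\ref{lem:double}, the definitions of $\lo_N$ and $\up_N$ give
\begin{align*}
\mu\cdot a&\le\nu\cdot F^N(a)+\lo_N(\mu,\nu)\le|h|F^N(a)_1+\big\|\nu-|h|\mathbf e\big\|+\lo_N(\mu,\nu),\\
|h|F^N(a)_2&\le F^N(x)_2+\big\|x-|h|a\big\|\le y_2+\up_N(x,y)+\big\|x-|h|a\big\| .
\end{align*}
Adding these and using $c_N(p,q)\le\pi_n$ yields $\theta\le|h|\Delta_N$. If $\Delta_N=0$, then $\theta^\circ\le0$ holds in all finite Markov chains, and it is valid by Theorem~\ref{thm:fmp}.

Suppose that $\Delta_N>0$. Put $x_t=F^t(a)$, $\mu_N=\mathbf e$, and $\mu_t=\mu_{t+1}M_t$ for $t<N$. The $\mu_t$ are nonnegative. By \eqref{eq:select}, the points $z_t=(x_t,\mu_t)$ satisfy $c_1(z_t,z_{t+1})=0$, and $\mu_0\cdot a=F^N(a)_1$.

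Let $T$ be the binary tree obtained by repeatedly halving $[0,N]$, down to intervals of length one. At the root and at each left child $[s,t]$, set $(p^L,q^L)=(z_s,z_t)$ and $(p^R,q^R)=0$. At each right child $[s,t]$, set $(p^R,q^R)=(z_s,z_t)$ and $(p^L,q^L)=0$. Set $h=1$, and let $\Diamond$ sum over children.

Then $\delta=0$ everywhere. At an inner node $[s,t]$ with midpoint $t'$ we have $\Diamond p^L=z_s=p$, $\Diamond q^L=z_{t'}=\Diamond p^R$ and $\Diamond q^R=z_t=q$. By induction, $\pi_j=0$ at every interval of length $2^j$. Hence $\theta=\Delta_N>0$ at the root. By Lemma~\ref{lem:closed}, $\theta^\circ\le0$ fails in a finite Markov chain.
\end{proof}

\section{Theories over Compact Markov Processes}\label{sec:compact}

Write $\Gamma\models\phi=0$ if $\phi=0$ holds in every compact Markov process in which all equations of $\Gamma$ hold. We show that Corollary~\ref{cor:strong} has no analogue for this relation, whichever effective axioms and rules are used.

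\begin{theorem}\label{thm:nonre}
There is a finite set $\Gamma$ of equations between formulas with rational scalars such that the set of rational formulas $\phi$ with $\Gamma\models\phi=0$ is not recursively enumerable.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:tm} to a machine accepting an undecidable language. The sums $\Sigma_i=\sum_{t\ge0}F^t(a)_i$ converge, because $F^t(a)\in[0,2^{-t}]^m$. We have $\Sigma_1\ge\Sigma_2$, with strict inequality iff the input is accepted.

Take $m$-tuples of variables $x,\mu$ and variables $s,h$. Let $\Gamma_0$ consist of
\begin{gather*}
0\le x,\qquad F(x)\le\Diamond x,\qquad0\le s,\qquad x_2+\Diamond s\le s,\qquad\Diamond h\le h,\\
0\le\mu_i\le2h\quad(1\le i\le m),\qquad
\mu\cdot z\le z_1h+(\Diamond\mu)\cdot F(z)\quad(z\in[0,1]^m).
\end{gather*}
As in Lemma~\ref{lem:cost}, the last family is equivalent to finitely many rational instances, and we keep only these. Let $\Gamma=\Gamma_0^\circ$, which does not depend on the input, and let
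\[
\theta=\mu\cdot a-s-2\|x-ha\| .
\]
We claim that $\Gamma\models\theta^\circ\le0$ iff the input is not accepted. The theorem follows.

Suppose that $\Gamma_0$ holds in some $C(Y)$, with $\Diamond$ any positive linear operator. Take $z=F^t(a)$, apply $\Diamond^t$, and sum over $t<N$. Since $\Diamond^th\le h$, we obtain
\[
\mu\cdot a\le h\Sigma_1+(\Diamond^N\mu)\cdot F^N(a)\le h\Sigma_1+2m2^{-N}h .
\]
Letting $N\to\infty$ gives $\mu\cdot a\le h\Sigma_1$. Positivity of $\Diamond$ gives $F(\Diamond^tx)\le\Diamond^tF(x)\le\Diamond^{t+1}x$, and hence $F^t(x)\le\Diamond^tx$. Therefore, for every $N$,
\[
s\ge\sum_{t<N}\Diamond^tx_2\ge\sum_{t<N}F^t(x)_2\ge\sum_{t<N}\big(hF^t(a)_2-2^{-t}\|x-ha\|\big).
\]
It follows that $\theta\le h(\Sigma_1-\Sigma_2)$. If the input is not accepted, applying this to the operator $4\Diamond$ shows that $\Gamma\models\theta^\circ\le0$.

Now suppose that the input is accepted. On the graph $\N$ with edges $t\to t+1$, set $h=1$ and
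\[
x(t)=F^t(a),\qquad s(t)=\sum_{j\ge t}F^j(a)_2,\qquad\mu(t)=\sum_{j\ge t}\mathbf eM_{j-1}\cdots M_t ,
\]
where the term $j=t$ of the last sum is $\mathbf e$. These functions are bounded, $\|\mu(t)\|\le2$, and $\mu(t)=\mathbf e+\mu(t+1)M_t$. By \eqref{eq:select} they satisfy $\Gamma_0$, and $\theta=\Sigma_1-\Sigma_2>0$ at $0$. Lemma~\ref{lem:closed} gives a Markov chain that satisfies $\Gamma$ and refutes $\theta^\circ\le0$. By Theorem~\ref{thm:fmm}, so does a compact Markov process.
\end{proof}

In contrast, the equational consequences of $\Gamma$ with rational scalars are recursively enumerable. Write $\Gamma$ as one equation $\gamma=0$, with $\gamma$ a sum of absolute values. The least $\Diamond$-closed ideal containing $\gamma$ consists of the $\phi$ for which $|\phi|\le n\sum_{j\le n}\Diamond^j\gamma$ is valid for some $n$, and validity is decidable. The two consequence relations therefore differ. In particular, the finitely presented algebra of formulas modulo $\Gamma$ embeds in the algebra of no compact Markov process.

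\section{Conclusions}

The duality of \cite{FMM20} extends to every modal Riesz space once states and probabilities are allowed to be infinitesimal. The extension makes the finitary axioms complete for all theories, which no effective system achieves over compact processes. For validity alone, finite rational trees are enough, and the decision problem is \EXP-complete.

We have not treated the fixed-point extensions that motivate \cite{FMM20}. Their validity problems are \EXP-hard as soon as they contain Riesz modal logic with its usual semantics. It remains to be seen whether they admit a duality of the kind developed here.

\begin{thebibliography}{BKN+19}

\bibitem[Bak68]{Bak68}
K.~A. Baker. Free vector lattices. \emph{Canad. J. Math.}, 20:58--66, 1968.

\bibitem[Bey75]{Bey75}
W.~M. Beynon. Duality theorems for finitely generated vector lattices. \emph{Proc. London Math. Soc. (3)}, 31:114--128, 1975.

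\bibitem[BKN+19]{BKNPS19}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi. On the complexity of value iteration. In \emph{Proc. of ICALP}, 2019. arXiv:1807.04920.

\bibitem[CK90]{CK90}
C.~C. Chang and H.~J. Keisler. \emph{Model Theory}. North-Holland, third edition, 1990.

\bibitem[CLS23]{CLS23}
L.~Carai, S.~Lapenta, and L.~Spada. Baker-Beynon duality beyond semisimplicity. arXiv:2310.13427, 2023.

\bibitem[FMM20]{FMM20}
R.~Furber, R.~Mardare, and M.~Mio. Probabilistic logics based on Riesz spaces. \emph{Logical Methods in Computer Science}, 16(1):6:1--6:45, 2020. arXiv:1903.09463.

\bibitem[FT87]{FT87}
A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7:49--65, 1987.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

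\bibitem[Hen72]{Hen72}
C.~W. Henson. On the nonstandard representation of measures. \emph{Trans. Amer. Math. Soc.}, 172:437--446, 1972.

\bibitem[JT51]{JT51}
B.~J\'onsson and A.~Tarski. Boolean algebras with operators, I. \emph{Amer. J. Math.}, 73:891--939, 1951.

\bibitem[KKV04]{KKV04}
C.~Kupke, A.~Kurz, and Y.~Venema. Stone coalgebras. \emph{Theoretical Computer Science}, 327:109--134, 2004.

\bibitem[Lad77]{Lad77}
R.~E. Ladner. The computational complexity of provability in systems of modal propositional logic. \emph{SIAM J. Comput.}, 6:467--480, 1977.

\bibitem[LM21]{LM21}
C.~Lucas and M.~Mio. Free modal Riesz spaces are Archimedean: a syntactic proof. In \emph{Proc. of RAMiCS}, 2021.

\bibitem[LM22]{LM22}
C.~Lucas and M.~Mio. Proof theory of Riesz spaces and modal Riesz spaces. \emph{Logical Methods in Computer Science}, 18(1):32:1--32:64, 2022.

\bibitem[LvA07]{LvA07}
C.~C.~A. Labuschagne and C.~J. van Alten. On the variety of Riesz spaces. \emph{Indagationes Mathematicae}, 18(1), 2007.

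\bibitem[Sav70]{Sav70}
W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. Syst. Sci.}, 4:177--192, 1970.

\bibitem[SP11]{SP11}
L.~Schr\"oder and D.~Pattinson. Description logics and fuzzy probability. In \emph{Proc. of IJCAI}, 2011.

\bibitem[SS95]{SS95}
H.~T. Siegelmann and E.~D. Sontag. On the computational power of neural nets. \emph{J. Comput. Syst. Sci.}, 50:132--150, 1995.

\end{thebibliography}

\end{document}
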